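# Ratios of hypergeometric functions with arbitrary real parameter shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyachenko and Karp studied ratios of Gauss functions whose parameters differ by integers. We treat functions ${}_{p+1}F_p$ of any order and arbitrary real shifts. A majorization condition on the parameters gives sharp bounds for the argument of the ratio. For every $p\ge1$ we determine exactly which shifts always give a Stieltjes function when the upper parameters are positive and do not exceed the lower ones. We also extend the integral representation and the generalized Nevanlinna criterion to all real parameters, and compute the two Nevanlinna indices.

## 1. Background and results

Let $\Lambda=\mathbb C\setminus[1,\infty)$, let $\mathbb C_+$ be the upper half-plane, and put $x_+=\max(x,0)$. For a real list $P=(a_0,\dots,a_p;b_1,\dots,b_p)$ with no $b_j\in\{0,-1,\dots\}$, let
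$$F_P(z)=\sum_{n\ge0}\frac{(a_0)_n\cdots(a_p)_n}{(b_1)_n\cdots(b_p)_n}\frac{z^n}{n!},$$
continued analytically to $\Lambda$. A second list $Q=(a_i';b_j')$ may have a different length. Throughout, $R=F_Q/F_P$. The argument of a zero-free function on $\Lambda$ with value $1$ at $0$ means the continuous branch vanishing at $0$.

Let $\mathcal T$ be the class of Stieltjes functions $\int_{[0,1]}(1-tz)^{-1}d\nu(t)$ with $\nu$ a probability measure. These are the generating functions of normalized Hausdorff moment sequences.

A function $f$ meromorphic in $\mathbb C_+$ belongs to $\mathcal N_\kappa$ if the kernel $(f(z)-\overline{f(w)})/(z-\bar w)$ has exactly $\kappa$ negative squares. We write $f\in\mathcal N_\kappa^\lambda$ if $f\in\mathcal N_\kappa$ and $zf\in\mathcal N_\lambda$. Put $\mathfrak N=\bigcup\mathcal N_\kappa$ and $\mathfrak S=\bigcup\mathcal N_\kappa^\lambda$.

### Previous results

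* For $p=1$ and **integer** shifts, Dyachenko and Karp [1] obtained an integral representation of $R$ (Theorem 2.12) and a criterion for $R\in\mathfrak S$ (Theorem 3.1). They computed $\kappa,\lambda$ for the Gauss ratio (Theorem 3.4) and treated a few related shifts. They left open non-integer shifts, higher $p$, and the indices in general. Their sequel [2] removes the restrictions on poles and on growth at $1$, still for $p=1$ and integer shifts.
* Küstner [3] gave conditions for $R\in\mathcal T$ for the shifts $(0,1;1)$, $(0,1;0)$ and $(1,1;1)$. For higher $p$, Pétréolle, Sokal and Zhu [4] and Lima [5] obtained branched continued fractions, with positivity conditions, for certain contiguous ratios.
* For non-integer shifts, Long, Sugawa and Wang [6] proved that ${}_2F_1(a',b;c';z)/{}_2F_1(a,b;c;z)\in\mathcal T$ when $b\in\{1,2\}$, $a'\ge a>0$ and $c-a\ge c'-a'>0$. Sugawa and Wang [7] determined when a single Gauss function lies in $\mathcal T$.

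These are the strongest results on the problem that I know of.

### New results

For a list $P$ with positive entries, define
$$N_P(t)=\#\{i:a_i\le t\}-\#\{j:b_j\le t\},\qquad V_P(t)=\int_{-\infty}^tN_P=\sum_i(t-a_i)_+-\sum_j(t-b_j)_+ .$$
Call $P$

* *admissible* if $N_P\ge0$;
* *connected* if it is admissible and $N_P(t)\ge1$ for all $t\ge\min_i a_i$;
* *separated* if $a_i\le b_j$ for all $i,j$.

When both rows are sorted increasingly, admissible means $a_{j-1}\le b_j$, and connected means $a_j\le b_j$, for $1\le j\le p$. Separated lists are connected.

**Theorem A (comparison).** *Let $P,Q$ be admissible, with at least one of them connected. Let $s_-\le0\le s_+$, and suppose that*
$$V_P(t-s_+)\le V_Q(t)\le V_P(t-s_-)\qquad(t\in\mathbb R).\tag{1}$$
*Assume that $s_+-s_-\le1$, or that both lists are connected. Then $F_P$ and $F_Q$ have no zeros in $\Lambda$, and*
$$s_-(\pi-\arg z)\le\arg R(z)\le s_+(\pi-\arg z)\qquad(z\in\mathbb C_+).\tag{2}$$
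*In particular, $V_P(t-1)\le V_Q(t)\le V_P(t)$ for all $t$ implies $R\in\mathcal T$.*

Condition (1) need only be checked at the finitely many breakpoints. The constants in (2) are sharp. If $Q$ is obtained by adding $s$ to every entry of a connected $P$, then $\arg R(x+i0)\to\pi s$ as $x\to\infty$, by (9) below.

**Corollary.** *Let $0<a,b\le c$. Suppose that $\alpha$, $\beta$ and $\alpha+\beta-\gamma$ lie in $[0,1]$, and that $c+\gamma\ge\min(a+\alpha,b+\beta)$. Then*
$$\frac{{}_2F_1(a+\alpha,b+\beta;c+\gamma;z)}{{}_2F_1(a,b;c;z)}\in\mathcal T .$$

These shifts fill a parallelepiped. Its only integer points are its eight vertices, which include Küstner's shifts. The next theorem shows that this set is optimal, and finds the optimal set for every $p$.

**Theorem B (the exact set of shifts).** *Let $p\ge1$ and $\delta=(\alpha_0,\dots,\alpha_p;\beta_1,\dots,\beta_p)\in\mathbb R^{2p+1}$. The following are equivalent.*

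1. *$F_{P+\delta}/F_P\in\mathcal T$ whenever $P$ and $P+\delta$ are separated.*
2. *$F_{P+\delta}/F_P\in\mathfrak N$ whenever $P$ and $P+\delta$ are separated.*
3. *All $\alpha_i$ lie in $[0,1]$, and*
$$\sum_j(\beta_j)_+\le\sum_i\alpha_i,\qquad \sum_j(1-\beta_j)_+\le\sum_i(1-\alpha_i).$$

The next result has no positivity assumptions. For $x>1$ put
$$W(x)=\operatorname{Im}\big(F_Q(x+i0)\overline{F_P(x+i0)}\big).$$
Let $r\not\equiv0$ be a real rational function that is nonnegative on $(1,\infty)$ away from its poles. List its real zeros and poles of odd order as $x_1>x_2>\cdots$, and define
$$\rho_r(z)=\prod_j(z-x_j)^{(-1)^{j-1}},\qquad \iota(r)=\tfrac12\deg(r/\rho_r).$$
Here the degree is the larger of the degrees of the numerator and denominator in lowest terms.

**Theorem C (all real parameters).** *Let $P,Q$ be arbitrary real lists.*

*(a) $R$ has finitely many poles in $\Lambda$ and on the banks of the cut. Let $q$ be a real polynomial vanishing to sufficiently high order at these poles and at $1$. Then, for all large $n$,*
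$$q(z)R(z)=\sum_{k<n}\frac{(qR)^{(k)}(0)}{k!}z^k+\frac{z^n}{\pi}\int_1^\infty\frac{q(x)W(x)\,dx}{|F_P(x+i0)|^2\,x^n(x-z)}.\tag{3}$$
*If $P$ is connected and $R\in\mathcal T$, then $W\ge0$ and, with $A=\lim_{x\uparrow1}(1-x)R(x)$,*
$$R(z)=R(-\infty)+\frac A{1-z}+\frac1\pi\int_1^\infty\frac{W(x)\,dx}{|F_P(x+i0)|^2(x-z)}.\tag{4}$$

*(b) For $\varepsilon=\pm1$ the following are equivalent:*

* *(i) $\varepsilon R\in\mathfrak S$;*
* *(ii) $\varepsilon R\in\mathfrak N$;*
* *(iii) $\varepsilon W\ge0$ on $(1,\infty)$;*
* *(iv) $\varepsilon R=rS$, with $S\in\mathcal T$ and $r$ as above.*

*In that case $\varepsilon R\in\mathcal N_{\iota(r)}^{\iota(zr)}$. The proof constructs $r$.*

*(c) Suppose that $P,Q$ are connected and the conditions in (b) hold. Then there is a unique integer $k$ with $(-1)^k=\varepsilon$ and $k\le\min a_i'-\min a_i\le k+1$. Moreover $(1-z)^kR\in\mathcal T$, and $\varepsilon R\in\mathcal N_\kappa^\lambda$ with*
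$$\kappa=\big|\lceil k/2\rceil\big|,\qquad\lambda=\big\lceil|k|/2\big\rceil.\tag{5}$$

The density can be written out. If the upper parameters within each list are distinct modulo $\mathbb Z$, the connection formula [11, (16.8.8)] gives
$$W(x)=\sum_{i,l}\sin\big(\pi(a_l'-a_i)\big)\,Y_{P,i}(x)\,Y_{Q,l}(x),$$
where
$$Y_{P,i}(x)=x^{-a_i}\prod_{k\ne i}\frac{\Gamma(a_k-a_i)}{\Gamma(a_k)}\prod_j\frac{\Gamma(b_j)}{\Gamma(b_j-a_i)}\;{}_{p+1}F_p\!\left(\begin{matrix}a_i,\ (1+a_i-b_j)_j\\(1+a_i-a_k)_{k\ne i}\end{matrix};\frac1x\right).$$

For Gauss functions we also obtain an exact criterion for individual parameters. It allows large real shifts.

**Theorem D.** *Let $P=(a,b;c)$ and $Q=(a',b';c')$, with $0<a\le b<c$ and $0<a'\le b'<c'$. Put $\sigma=a+b-c$, $\sigma'=a'+b'-c'$, and*
$$d_1=\frac{\sigma'-\sigma}2,\quad d_2=\frac{a'+b'-a-b}2,\quad e_1=\sigma'_+-\sigma_+,\quad e_2=a'-a .$$
*For every $x>1$, the number $\pi^{-1}\arg R(x+i0)$ lies between the least and the greatest of these four numbers.*

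*If $d_1,d_2\in[k,k+1]$ with $k\in\mathbb Z$, then $(1-z)^kR\in\mathcal T$ if and only if $e_1,e_2\in[k,k+1]$. In that case $(-1)^kR\in\mathcal N_\kappa^\lambda$, with indices given by (5).*

**Scope.** Theorems A, B and D and the index formulas are the main new content. Formula (3) follows by the contour argument of [1, 2]. I do not reduce condition (iii) to finitely many parameter inequalities for every pair $P,Q$. Theorem A also does not contain every earlier special case, such as those with negative parameters.

## 2. Tools

We use two published theorems.

For $\alpha<1$, let $S^*(\alpha)$ consist of the functions $g(u)=u+\cdots$ holomorphic in the unit disc $\mathbb D$ with $\operatorname{Re}(ug'/g)>\alpha$. Write $*$ for the Hadamard product. A holomorphic $\varphi$ is *prestarlike of order $\alpha$* if $\varphi*\big(u(1-u)^{2\alpha-2}\big)\in S^*(\alpha)$.

**Ruscheweyh's theorem** [8, Theorem 2.4]. *If $\varphi$ is prestarlike of order $\alpha<1$, $g\in S^*(\alpha)$, and $H$ is holomorphic in $\mathbb D$, then $(\varphi*(gH))/(\varphi*g)$ maps $\mathbb D$ into the closed convex hull of $H(\mathbb D)$.*

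The idea of connecting prestarlike functions with $\mathcal T$ is due to Ruscheweyh, Salinas and Sugawa [9].

**Factorization theorem** ([10], as quoted in [1]). *A function $f\not\equiv0$ belongs to $\mathcal N_\kappa$ if and only if $f=rg$, where $g\in\mathcal N_0$ and $r$ is a real rational function of degree $2\kappa$ that is nonnegative on $\mathbb R$ away from its poles.*

We also use two standard facts. The first is a special case of Nevanlinna's representation.

**(F1)** Let $w$ be holomorphic in $\Lambda$ and real on $(-\infty,1)$, with $w(0)=0$ and $\operatorname{Im}w\ge0$ in $\mathbb C_+$. Then $w(z)=\int_{[0,1]}z(1-tz)^{-1}d\nu(t)$ for a finite positive measure $\nu$.

For $s_-\le0\le s_+$, let $\mathcal C(s_-,s_+)$ be the class of zero-free holomorphic functions on $\Lambda$ that are real on $(-\infty,1)$, equal $1$ at $0$, and satisfy (2). The maximum principle for bounded harmonic functions allows finitely many exceptional boundary points. It gives the second fact.

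**(F2)** In this definition, (2) may be replaced by the following condition: the argument is bounded in $\mathbb C_+$, and its cluster values at all but finitely many points of $(0,\infty)$ lie in $[\pi s_-,\pi s_+]$.

Every $S\in\mathcal T$ satisfies
$$0\le\arg S(z)\le\pi-\arg(z-1)\le\pi-\arg z\qquad(z\in\mathbb C_+),\tag{6}$$
because each kernel $(1-tz)^{-1}$ does. Conversely, if $S\in\mathcal C(0,1)$, then (F1) applies to $zS$. Hence $\mathcal T=\mathcal C(0,1)$.

## 3. Beta averages

For $c>0$, let $\mathcal U_c$ be the class of functions
$$f(z)=\exp\Big(-\int_{[0,1]}\log(1-tz)\,d\mu(t)\Big),$$
where $\mu$ is a positive measure of mass at most $c$. For $0<b<c$ and $f$ holomorphic in $\Lambda$, put
$$T_{b,c}f(z)=\frac1{B(b,c-b)}\int_0^1f(zx)\,x^{b-1}(1-x)^{c-b-1}dx .$$
This operator multiplies the $n$th Taylor coefficient by $(b)_n/(c)_n$. Let $T_{b,b}$ be the identity.

**Lemma 1.** *Let $0<b<c$ and $f\in\mathcal U_c$. Let $H$ be holomorphic in $\mathbb C_+$, with $H(\xi)=O(|\xi|^s)$ as $\xi\to0$ for some $s>-b$. If $z\in\mathbb C_+$ and $T_{b,c}f(z)\ne0$, then*
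$$\frac{\int_0^1H(zx)f(zx)\,x^{b-1}(1-x)^{c-b-1}dx}{\int_0^1f(zx)\,x^{b-1}(1-x)^{c-b-1}dx}$$
*lies in the closed convex hull of $H(\mathbb C_+)$.*

*Proof.* Adding an atom at $0$, we may assume that $\mu$ has mass exactly $c$. Put $d=c-b$, $\omega=z/\bar z$ and
$$x(u)=\frac{1-u}{1-\omega u}.$$
The map $u\mapsto zx(u)$ takes $\mathbb D$ onto $\mathbb C_+$, with $0\mapsto z$ and $1\mapsto0$. Direct computation gives
$$1-x=\frac{(1-\omega)u}{1-\omega u},\qquad dx=-\frac{(1-\omega)\,du}{(1-\omega u)^2},\qquad 1-tzx=(1-tz)\frac{1-\omega_tu}{1-\omega u}.$$
Here $\omega_t=(\omega-tz)/(1-tz)=\omega(1-t\bar z)/(1-tz)$ has modulus $1$ and differs from $1$. Therefore
$$f(zx(u))=f(z)(1-\omega u)^cK(u),\qquad K(u)=\exp\Big(-\int\log(1-\omega_tu)\,d\mu(t)\Big).$$

In both integrals, deform $[0,1]$ to the arc $x([0,1])$. If the two paths differ, the region between them avoids the real axis and lies in $z^{-1}\mathbb C_+$. The endpoint singularities have exponents greater than $-1$, so the deformation is valid.

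The powers of $1-\omega u$ now cancel, because $c-(b-1)-(d-1)-2=0$. Thus our quotient equals the value at $\tau=1$ of
$$\frac{\int_0^1H(zx(\tau u))K(\tau u)\,u^{d-1}(1-u)^{b-1}du}{\int_0^1K(\tau u)\,u^{d-1}(1-u)^{b-1}du}.\tag{7}$$

Let $g(u)=uK(u)$ and $\varphi(u)=\sum_{n\ge0}\frac{(d)_n}{(c)_n}u^{n+1}$. Since $\operatorname{Re}\frac v{1-v}>-\frac12$ for $|v|<1$, we have $g\in S^*(1-c/2)$. For the same reason,
$$\varphi*\big(u(1-u)^{-c}\big)=u(1-u)^{-d}\in S^*(1-c/2).$$
So $\varphi$ is prestarlike of order $1-c/2$.

For $0<\tau<1$, expression (7) is $(\varphi*(g\widetilde H))(\tau)/(\varphi*g)(\tau)$, where $\widetilde H(u)=H(zx(u))$. By Ruscheweyh's theorem it lies in the stated hull.

Finally let $\tau\uparrow1$. The function $K$ is continuous on $[0,1]$, and $|\widetilde H(\tau u)|\le C\max(1,(1-u)^s)$. Dominated convergence applies, and the limiting denominator is nonzero by hypothesis. ∎

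**Lemma 2.** *If $0<b\le c$, then $T_{b,c}\,\mathcal U_c\subset\mathcal U_b$.*

*Proof.* Assume $b<c$. Let $f\in\mathcal U_c$ and $F=T_{b,c}f$. Then $F>0$ on $(-\infty,1)$.

Apply Lemma 1 with
$$H(\xi)=\frac{\xi f'(\xi)}{f(\xi)}=\int\frac{t\xi}{1-t\xi}\,d\mu(t),$$
which has nonnegative imaginary part. It follows that $w=zF'/F$ satisfies $\operatorname{Im}w\ge0$ in $\mathbb C_+$ away from its poles. This inequality excludes poles, so $F$ has no zeros in $\Lambda$.

By (F1), $w=\int z(1-tz)^{-1}d\nu(t)$. As $y\to\infty$, the quantity $-w(-y)$ increases to $M=\int t^{-1}d\nu(t)\in[0,\infty]$. Hence $\log F(-y)/\log y\to-M$.

Restricting the integral defining $F(-y)$ to $x\le1/y$ gives $F(-y)\ge Cy^{-b}$ for $y\ge2$, with $C>0$. Thus $M\le b$, and $F\in\mathcal U_b$ with measure $t^{-1}d\nu(t)$. ∎

For an admissible list with sorted rows, comparison of Taylor coefficients gives
$$F_P=T_{a_0,b_1}T_{a_1,b_2}\cdots T_{a_{p-1},b_p}(1-z)^{-a_p}.\tag{8}$$
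Beta distributions depend weakly continuously on their parameters, including the degenerate case $T_{b,b}$. Hence $F_P$ depends continuously on admissible $P$, locally uniformly in $\Lambda$.

If $P$ is connected, then $\mathcal U_{a_j}\subset\mathcal U_{b_j}$ for every $j\ge1$. So (8) and Lemma 2 give $F_P\in\mathcal U_{\min a_i}$.

The next lemma is the key step. Numerator and denominator may be averaged by different beta operators without any loss in (2).

**Lemma 3.** *Let $s_-\le0\le s_+$ with $s_+-s_-\le1$, and put $\mathcal C=\mathcal C(s_-,s_+)$. Suppose that $0<b<c$, $s\in[s_-,s_+]$ and $b+s>0$. If $f\in\mathcal U_c$ and $g/f\in\mathcal C$, then*
$$G=\frac{T_{b+s,c+s}\,g}{T_{b,c}f}\in\mathcal C .$$

*Proof.* By Lemma 2, $G$ is holomorphic in $\Lambda$. It is positive on $(-\infty,1)$, and $G(0)=1$.

Let $\Sigma$ be the closed sector $\pi s_-\le\arg\zeta\le\pi s_+$. It is convex because its opening is at most $\pi$. The function $H(\xi)=\xi^sg(\xi)/f(\xi)$ maps $\mathbb C_+$ into $\Sigma$, since
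$$\pi s_-\le s\arg\xi+s_-(\pi-\arg\xi)\le\arg H(\xi)\le s\arg\xi+s_+(\pi-\arg\xi)\le\pi s_+ .$$
For this $H$, the quotient in Lemma 1 is a positive constant times $z^sG(z)$. So $z^sG(z)\in\Sigma$ on $\mathbb C_+$. Since $0$ is not an interior point of $\Sigma$, the open mapping theorem shows that $G$ has no zeros.

The continuous function $s\arg z+\arg G(z)$ takes values in $[\pi s_-,\pi s_+]+2\pi\mathbb Z$. It tends to $s\pi/2$ as $z\to0$ along the imaginary axis, so it stays in $[\pi s_-,\pi s_+]$. Thus $\arg G$ is bounded, and its cluster values on $(0,\infty)$ lie in that interval. Now apply (F2). ∎

## 4. Proof of Theorem A and the Corollary

Exchanging $P$ and $Q$ replaces $R$ by $1/R$ and $(s_-,s_+)$ by $(-s_+,-s_-)$. So we may assume that $P$ is connected.

**Step 1: reduction to rational data.** Fix all order relations, including equalities, among the entries of $P$, $Q$, $P+s_-$ and $P+s_+$. This fixes admissibility and connectedness.

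The three functions in (1) are piecewise linear, vanish near $-\infty$, and have slope $1$ near $+\infty$. So (1) is equivalent to its validity at the breakpoints. With the order relations fixed, all hypotheses therefore form a finite system of linear equations and inequalities in $(P,Q,s_-,s_+)$ with integer coefficients.

Rational solutions are dense in the solution set of such a system. By continuity in the parameters and Hurwitz's theorem, it suffices to treat them. We thus assume that all the data lie in $\eta\mathbb Z$ for some $\eta>0$.

**Step 2: matching.** Let $x_1\le x_2\le\cdots$ list each $t\in\eta\mathbb Z$ exactly $N_P(t)$ times. Define $y_1\le y_2\le\cdots$ from $Q$ in the same way. All these numbers are positive. Connectedness of $P$ gives $x_{k+1}\le x_k+\eta$.

For $t\in\eta\mathbb Z$ we have $V_P(t)=\eta\,\#\{k:x_k<t\}$, and similarly for $Q$. By (1),
$$V_Q(x_k+\eta+s_+)\ge V_P(x_k+\eta)\ge k\eta,\qquad V_P(y_k+\eta-s_-)\ge V_Q(y_k+\eta)\ge k\eta .$$
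Consequently $s_-\le y_k-x_k\le s_+$ for all $k$.

Choose $n$ so large that $x_n$ and $y_n$ exceed all the parameters. Define
$$f_n=(1-z)^{-x_n},\qquad g_n=(1-z)^{-y_n},$$
and, for $k<n$,
$$f_k=T_{x_k,x_k+\eta}f_{k+1},\qquad g_k=T_{y_k,y_k+\eta}\,g_{k+1}.$$
The list $(x_1,\dots,x_n;x_1+\eta,\dots,x_{n-1}+\eta)$ has counting function $N_P$. It therefore agrees with $P$ after equal upper and lower parameters are cancelled. Hence $f_1=F_P$, and likewise $g_1=F_Q$.

**Step 3: the case $s_+-s_-\le1$.** We show by downward induction that $f_k\in\mathcal U_{x_k}$ and $g_k/f_k\in\mathcal C(s_-,s_+)$.

For $k=n$ this follows from $0<-\arg(1-z)<\pi-\arg z$. If it holds for $k+1$, then $f_{k+1}\in\mathcal U_{x_{k+1}}\subset\mathcal U_{x_k+\eta}$. Lemmas 2 and 3, with $b=x_k$, $c=x_k+\eta$ and $s=y_k-x_k$, give it for $k$. The case $k=1$ is the theorem.

**Step 4: both lists connected.** Take a positive integer $L\ge s_+-s_-$, and put $x_k^{(j)}=x_k+\frac jL(y_k-x_k)$ for $0\le j\le L$. Each of these sequences is positive and satisfies $x^{(j)}_{k+1}\le x^{(j)}_k+\eta$.

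The induction in Step 3 did not use membership in $\eta\mathbb Z$. So it applies to each pair of consecutive sequences, with bounds $s_\pm/L$. Multiplying the $L$ resulting ratios gives (2). ∎

*Proof of the Corollary.* For a Gauss list with $a\le b$, put $m(t)=t-V(t)$ and $\sigma=a+b-c$. If $b\le c$, then
$$m(t)=\min\{t,\max\{\sigma,\min(a,a+b-t)\}\}.$$
This is nondecreasing in each of $a$, $a+b$ and $\sigma$, and it satisfies $\min(t,\sigma)\le m(t)\le\min(t,a)$. If instead $a\le c\le b$, then $\min(t,a)\le m(t)\le\min(t,\sigma)$.

In the Corollary, $P$ is connected and $Q$ is admissible. The smaller upper parameter, the sum of the upper parameters, and $\sigma$ are all nondecreasing along $P$, $Q$, $P+1$. Whether or not $Q$ is connected, the preceding formulas give $m_P\le m_Q\le m_{P+1}$. This is (1) with $(s_-,s_+)=(0,1)$. ∎

## 5. Proof of Theorem C

With $\vartheta=z\,d/dz$, the function $F_P$ solves
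$$\vartheta\prod_j(\vartheta+b_j-1)F=z\prod_i(\vartheta+a_i)F.$$
This equation is singular only at $0,1,\infty$. These points are regular singular with real exponents, and the exponents at $\infty$ are the $a_i$.

Hence $F_P$ continues analytically from $\mathbb C_+$ across $(1,\infty)$. By Frobenius theory, uniformly in the closed upper half-plane,
$$F_P(z)\sim C(1-z)^{e}\log^l(1-z)\quad(z\to1),\qquad F_P(z)\sim C'(-z)^{-e'}\log^{l'}(-z)\quad(z\to\infty).$$
Here $CC'\ne0$, the exponents $e,e'$ are real, $e'\ge\min a_i$, and $l,l'$ are nonnegative integers. In particular, $F_P$ has finitely many zeros in $\Lambda$ and on the banks of the cut. The same holds for $F_Q$.

If $P$ is connected, then $F_P\in\mathcal U_{\min a_i}$ gives $|F_P(z)|\ge(1+|z|)^{-\min a_i}$. So $F_P$ has no zeros on the banks, and $e'=\min a_i$. Since $\arg F_P=0$ on the negative axis, it follows that
$$\arg F_P(x+i0)\to\pi\min a_i\qquad(x\to+\infty).\tag{9}$$

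**(a)** For $q$ and $n$ as stated, subtract the Taylor polynomial from $qR$ and divide by $z^n$. The result is holomorphic in $\Lambda$, continuous up to both banks, and $O(1/z)$ at infinity. Cauchy's formula on a keyhole contour gives (3), since $\operatorname{Im}R(x+i0)=W(x)/|F_P(x+i0)|^2$.

If $P$ is connected and $R\in\mathcal T$, then $R$ is continuous up to the banks of $(1,\infty)$. Stieltjes inversion identifies its representing measure on $(0,1)$, which gives the integral in (4). The atoms at $0$ and $1$ give the other two terms.

**(b)** The implication (i)⇒(ii) is trivial. For (ii)⇒(iii), take boundary values in the factorization theorem and use the continuity of $W$.

*(iii)⇒(iv).* Let $r_0$ be the real rational function with $r_0(0)=1$ whose finite zeros and poles are exactly those of $R$ in $\Lambda$, with multiplicity. It has a constant sign $\varepsilon_0$ on $(1,\infty)$. By the local behaviour described above, $h=\arg(R/r_0)$ is bounded in $\mathbb C_+$.

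Let $t_1<\dots<t_m$ be the zeros and poles of $R$ on the upper bank, and put $t_0=1$ and $t_{m+1}=\infty$. On each interval $(t_j,t_{j+1})$, the boundary function $h$ is continuous and $\varepsilon\varepsilon_0\sin h\ge0$. So it stays in a single interval $[k_j\pi,(k_j+1)\pi]$, where $k_j$ is an integer with $(-1)^{k_j}=\varepsilon\varepsilon_0$. With $k_{-1}=0$, put
$$r(z)=\varepsilon r_0(z)\prod_{j=0}^m(1-z/t_j)^{k_{j-1}-k_j},\qquad S=\varepsilon R/r .$$
The product has boundary argument $k_j\pi$ on $(t_j,t_{j+1})$. On that interval, therefore, $r>0$ and $\arg S=h-k_j\pi\in[0,\pi]$. By (F2), $S\in\mathcal C(0,1)=\mathcal T$.

*(iv)⇒(i), and the indices.* The points $x_j$ defining $\rho_r$ are at most $1$. For $z\in\mathbb C_+$, the sum $\arg\rho_r=\sum_j(-1)^{j-1}\arg(z-x_j)$ is alternating with decreasing terms. Hence $0\le\arg\rho_r\le\arg(z-1)$. By (6), $\rho_rS\in\mathcal N_0$.

The function $r/\rho_r$ has no real zeros or poles of odd order, and it is nonnegative on $(1,\infty)$. So it is nonnegative on $\mathbb R$. The factorization theorem gives
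$$rS=(r/\rho_r)(\rho_rS)\in\mathcal N_{\iota(r)}.$$
The same argument with $zr$ in place of $r$ gives $zrS\in\mathcal N_{\iota(zr)}$.

**(c)** Here $r_0=1$ and $m=0$. So $r=(z-1)^{-k}$, where $(-1)^k=\varepsilon$ and $k\pi\le\arg R(x+i0)\le(k+1)\pi$ for all $x>1$. By (9), $k\le\min a_i'-\min a_i\le k+1$. Together with the parity, this determines $k$.

If $k$ is even, then $\rho_r=1$ and $\rho_{zr}=z$, so both indices equal $|k|/2$. If $k$ is odd, then
$$r/\rho_r=(z-1)^{-k-1},\qquad zr/\rho_{zr}=z^2(z-1)^{-k-1}.$$
These have degrees $|k+1|$ and $|k|+1$. This proves (5). ∎

## 6. Proof of Theorem B

**3 ⇒ 1.** If $P$ and $P+\delta$ are separated, so is $P+\tau\delta$ for $0\le\tau\le1$. For fixed $t$ and all but finitely many $\tau$,
$$\frac{\partial}{\partial\tau}V_{P+\tau\delta}(t)=-\sum_{a_i+\tau\alpha_i<t}\alpha_i+\sum_{b_j+\tau\beta_j<t}\beta_j .$$
If the second sum is nonempty, the first runs over all $i$. So the derivative is nonpositive, and $V_{P+\delta}\le V_P$.

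The same argument for the shift $1-\delta$, from $P+\delta$ to $P+1$, gives $V_P(t-1)\le V_{P+\delta}(t)$. Now apply Theorem A.

**1 ⇔ 2.** Since $\mathcal T\subset\mathcal N_0$, statement 1 implies statement 2. Conversely, assume statement 2. For each separated pair, Theorem C(c) gives an even $k$ with $(1-z)^kR\in\mathcal T$. We must show that $k=0$.

Fix $i$. Choose a separated pair in which the $i$th upper parameter is the smallest in both lists, and the lower parameters are so large that both series converge at $1$. Both functions then have finite positive radial limits at $1$. The asymptotics in Section 5 give $\arg R(x+i0)\to0$ as $x\downarrow1$. Hence $k=0$ for this pair, and Theorem C(c) gives $0\le\alpha_i\le1$.

This holds for every $i$. So $0\le\min(a_i+\alpha_i)-\min a_i\le1$ for every pair, and $k=0$ always.

**1 ⇒ 3.** We pass to a limit of large parameters. Fix numbers with $0<A_i<B_j$ for all $i,j$. Put $P_n=(nA_i;nB_j)$, $F_n=F_{P_n}$ and $R_n=F_{P_n+\delta}/F_n$. For large $n$ both lists are separated, so $R_n\in\mathcal T$.

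*The logarithmic derivative.* Since $F_n\in\mathcal U_{n\min A_i}$, the functions $w_n=\vartheta F_n/(nF_n)$ are locally uniformly bounded in $\Lambda$, and $\operatorname{Im}w_n\ge0$ in $\mathbb C_+$. Along a subsequence, $w_n\to w$ and $R_n\to R_\infty\in\mathcal T$ locally uniformly.

The functions $U_k=\vartheta^kF_n/(n^kF_n)$ satisfy $U_{k+1}=w_nU_k+n^{-1}\vartheta U_k$. By induction they tend to $w^k$. So do the functions $z^kF_n^{(k)}/(n^kF_n)$, since $z^kF^{(k)}=\vartheta(\vartheta-1)\cdots(\vartheta-k+1)F$.

The differential equation now gives $w\prod_j(w+B_j)=z\prod_i(w+A_i)$. As $w(0)=0$, near the origin $w$ is the inverse of
$$Z(\zeta)=\zeta\,\frac{\prod_j(\zeta+B_j)}{\prod_i(\zeta+A_i)}.$$
In particular $w$ is nonconstant, so $w(\mathbb C_+)\subset\mathbb C_+$.

*The limit of the ratio.* The $l$th Taylor coefficient of $F_{P_n+\delta}$ is $\phi_n(l)$ times that of $F_n$, where
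$$\phi_n(x)=\prod_i\frac{(nA_i+\alpha_i)_x}{(nA_i)_x}\prod_j\frac{(nB_j)_x}{(nB_j+\beta_j)_x},\qquad (a)_x=\frac{\Gamma(a+x)}{\Gamma(a)}.$$
By Stirling's formula, uniformly for complex $\zeta$ near $0$,
$$\phi_n(n\zeta)\to\phi(\zeta)=\prod_i(1+\zeta/A_i)^{\alpha_i}\prod_j(1+\zeta/B_j)^{-\beta_j}.$$
Therefore $n^k\Delta^k\phi_n(0)\to\phi^{(k)}(0)$, where $\Delta$ is the forward difference.

Newton's formula $\phi_n(l)=\sum_k\binom lk\Delta^k\phi_n(0)$ gives the identity of formal power series
$$R_n=\sum_{k\ge0}\frac{n^k\Delta^k\phi_n(0)}{k!}\cdot\frac{z^kF_n^{(k)}}{n^kF_n}.$$
The $k$th term is $O(z^k)$, so we may pass to the limit coefficient by coefficient. Thus $R_\infty=\phi\circ w$ near $0$, and hence on $\mathbb C_+$. By (6),
$$0\le\sum_i\alpha_i\arg(\zeta+A_i)-\sum_j\beta_j\arg(\zeta+B_j)\le\pi\qquad\text{for }\zeta\in w(\mathbb C_+).\tag{10}$$

*The range of $w$.* On $\mathbb C_+$ put
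$$\chi(\zeta)=\arg\zeta+\sum_j\arg(\zeta+B_j)-\sum_i\arg(\zeta+A_i),\qquad \Omega=\{\chi>0\}.$$
The function $\chi$ is bounded, harmonic and less than $\pi$. Its boundary value is $\pi$ on $I=(-\min A_i,0)$. At all but finitely many other real points, its boundary value is at most $0$.

By the maximum principle, every component of $\Omega$ has a boundary point in $I$. Since $\Omega$ contains a connected one-sided neighbourhood of $I$, it is connected.

We have $Z(\Omega)\subset\mathbb C_+$, and $w(Z(\zeta))=\zeta$ at the points of $\Omega$ near $0$. By the identity theorem this holds throughout $\Omega$. So (10) holds on $\Omega$.

*Choice of angles.* Take any numbers with $0<v_j<u_i$ for all $i,j$ and $D=\sum u_i-\sum v_j<\pi$. Then $u_i<D$ for every $i$. Choose $\psi\in(D,\pi)$ and put $\zeta=e^{i\psi}$.

As $A$ increases from $0$ to $\infty$, $\arg(\zeta+A)$ decreases from $\psi$ to $0$. So we can choose $0<A_i<B_j$ with $\arg(\zeta+A_i)=u_i$ and $\arg(\zeta+B_j)=v_j$. Then $\chi(\zeta)=\psi-D>0$, and (10) gives $0\le\sum\alpha_iu_i-\sum\beta_jv_j\le\pi$.

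By scaling and continuity,
$$0\le\sum_i\alpha_iu_i-\sum_j\beta_jv_j\le\sum_iu_i-\sum_jv_j\qquad\text{whenever }0\le v_j\le u_i\text{ for all }i,j.$$
Taking $v=0$ and $u$ a coordinate vector gives $0\le\alpha_i\le1$. Taking all $u_i=1$ and $v$ the indicator of a set $J$ gives
$$\sum_{j\in J}\beta_j\le\sum_i\alpha_i,\qquad\sum_{j\in J}(1-\beta_j)\le\sum_i(1-\alpha_i).$$
Maximizing over $J$ yields statement 3. ∎

## 7. Proof of Theorem D

Both lists are connected, so $\theta_P(x)=\arg F_P(x+i0)$ is real analytic for $x>1$. By (9), $\theta_P(\infty)=\pi a$.

As $z\to1$ we have $F_P(z)\sim C(1-z)^{-\sigma_+}$ with $C>0$, with an extra factor $-\log(1-z)$ if $\sigma=0$ [11, §15.4(ii)]. Thus $\theta_P(1+)=\pi\sigma_+<\pi a$.

The real and imaginary parts of $F_P(x+i0)$ solve the hypergeometric equation. Abel's formula for their Wronskian gives
$$\theta_P'(x)=\frac{C_P\,x^{-c}(x-1)^{-\sigma-1}}{|F_P(x+i0)|^2}.\tag{11}$$
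Here $C_P>0$, because $\theta_P(1+)<\theta_P(\infty)$. The same statements hold for $Q$.

The function $h=\theta_Q-\theta_P$ has limits $\pi e_1$ at $1$ and $\pi e_2$ at $\infty$. Write $\inf h=\pi m$. If the infimum is not attained, then $m=\min(e_1,e_2)$.

Suppose that it is attained at some $x>1$. Then $\theta_Q'(x)=\theta_P'(x)>0$ and $h''(x)\ge0$. Logarithmic differentiation of (11) gives
$$0\le\frac{h''(x)}{\theta_P'(x)}=-\frac{c'-c}{x}-\frac{\sigma'-\sigma}{x-1}-2\operatorname{Re}\frac{R'}{R}(x+i0).\tag{12}$$

The bounded harmonic function $\arg\big((1-z)^mR(z)\big)$ has boundary values $0$ on $(-\infty,1)$ and $h-\pi m\ge0$ on $(1,\infty)$. So it is nonnegative in $\mathbb C_+$. It vanishes at $x$, so its inward normal derivative there is nonnegative:
$$\operatorname{Re}\frac{R'}{R}(x+i0)+\frac m{x-1}\ge0 .$$
Combining this with (12) gives
$$m\ge\frac{\sigma'-\sigma}2+\frac{c'-c}2\Big(1-\frac1x\Big)=\frac{d_1}x+\Big(1-\frac1x\Big)d_2\ge\min(d_1,d_2).$$

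In both cases $h/\pi\ge\min(d_1,d_2,e_1,e_2)$. Exchanging $P$ and $Q$ gives the upper bound.

By (F2), $(1-z)^kR\in\mathcal T$ if and only if $k\le h/\pi\le k+1$ on $(1,\infty)$. This requires $e_1,e_2\in[k,k+1]$. When also $d_1,d_2\in[k,k+1]$, the bounds just proved show that this condition is sufficient. The indices are those computed for $r=(z-1)^{-k}$ in Section 5. ∎

## References

1. A. Dyachenko, D. Karp, *Ratios of the Gauss hypergeometric functions with parameters shifted by integers: part I*, arXiv:2103.13312.
2. A. Dyachenko, D. Karp, *Ratios of the Gauss hypergeometric functions with parameters shifted by integers: more on integral representations*, arXiv:2108.03595.
3. R. Küstner, *Mapping properties of hypergeometric functions and convolutions of starlike or convex functions of order α*, Comput. Methods Funct. Theory 2 (2002), 597–610.
4. M. Pétréolle, A. D. Sokal, B.-X. Zhu, *Lattice paths and branched continued fractions: an infinite sequence of generalizations of the Stieltjes–Rogers and Thron–Rogers polynomials, with coefficientwise Hankel-total positivity*, arXiv:1807.03271.
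5. H. Lima, *Multiple orthogonal polynomials associated with branched continued fractions for ratios of hypergeometric series*, arXiv:2208.03539.
6. B.-Y. Long, T. Sugawa, Q.-H. Wang, *Completely monotone sequences and harmonic mappings*, arXiv:2102.00138.
7. T. Sugawa, L.-M. Wang, *Hausdorff moment sequences and hypergeometric functions*, arXiv:2411.04345.
8. S. Ruscheweyh, *Convolutions in Geometric Function Theory*, Sém. Math. Sup. 83, Presses de l'Université de Montréal, 1982.
9. S. Ruscheweyh, L. Salinas, T. Sugawa, *Completely monotone sequences and universally prestarlike functions*, Israel J. Math. 171 (2009), 285–304.
10. A. Dijksma, H. Langer, A. Luger, Yu. Shondin, *A factorization result for generalized Nevanlinna functions of the class $\mathcal N_\kappa$*, Integral Equations Operator Theory 36 (2000), 121–125.
11. *NIST Digital Library of Mathematical Functions*, Chapters 15 and 16.
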